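\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Ricci soliton subgroups of codimension one]{A short classification of the Ricci soliton subgroups of codimension one in solvable Iwasawa groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru determined which codimension one subgroups of the solvable Iwasawa group of an irreducible symmetric space of non-compact type inherit a Ricci soliton metric. We give a short proof of their theorem, based on one formula for the Ricci operator of a codimension one subalgebra. In higher rank, it suffices to observe that two eigenvalues of this operator are different. The same formula yields their classifications for Damek-Ricci spaces and generalized Heisenberg groups.
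\end{abstract}

\subjclass[2020]{53C25, 22E25, 53C30, 53C35, 53C40}
\keywords{Ricci soliton, solvsoliton, nilsoliton, hypersurface, Iwasawa group, Damek-Ricci space, generalized Heisenberg group}
\maketitle

\section{Introduction}

Symmetric spaces of non-compact type are a natural place to look for homogeneous Ricci solitons. Each of them is isometric to its solvable Iwasawa group $AN$, equipped with a left-invariant metric, and each subgroup of $AN$ inherits a left-invariant metric. Tamaru~\cite{Tamaru} found many Einstein manifolds among these subgroups, and Jablonski~\cite{Jab:embedding} showed that all simply connected Ricci soliton solvmanifolds arise in this way, up to isometry.

It is therefore natural to ask which subgroups of $AN$ are Ricci solitons. In codimension one, the answer was obtained for complex hyperbolic spaces by Hashinaga, Kubo and Tamaru~\cite{HKT}, and in general by Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru~\cite{DST}. Later work has dealt with codimension one subgroups of $N$~\cite{Sanmartin} and with arbitrary subgroups in complex hyperbolic spaces~\cite{CS}. The purpose of this article is to give a simpler proof of the main theorem of~\cite{DST}, which is the following. Subgroups always carry the induced metric.

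\begin{theo}[\cite{DST}]\label{th:symmetric}
Let $M$ be an irreducible symmetric space of non-compact type with solvable Iwasawa group $AN$. A connected Lie subgroup $S\subset AN$ of codimension one is a Ricci soliton exactly in the following cases:
\begin{enumerate}[\rm(i)]
\item $N\subset S$;
\item $M$ is the complex hyperbolic plane $\C\mathsf{H}^2$ and $S$ is a Lohnherr hypersurface;
\item $M$ is a real hyperbolic space.
\end{enumerate}
\end{theo}

In item (ii) we have $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$, and a Lohnherr hypersurface is a connected subgroup whose Lie algebra is the orthogonal complement in $\g{a}\oplus\g{n}$ of a line in $\g{g}_\alpha$.

The other two classifications of~\cite{DST} will follow by the same method. The Lie algebra of a generalized Heisenberg group is written $\g{v}\oplus\g{z}$, where $\g{z}$ is the center, and we put $m=\dim\g{z}$ and $n=\dim\g{v}$.

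\begin{theo}[\cite{DST}]\label{th:Heisenberg}
Let $S$ be a connected Lie subgroup of codimension one in a generalized Heisenberg group, with unit normal $\xi$. Then $\xi$ lies in $\g{v}$, and $S$ is a Ricci soliton exactly in the following cases:
\begin{enumerate}[\rm(i)]
\item $m=1$;
\item $(m,n)=(2,4)$;
\item $(m,n)=(3,4)$ or $(7,8)$;
\item $(m,n)=(4,8)$ or $(8,16)$, and $\xi$ lies in a half-spin submodule of $\g{v}$.
\end{enumerate}
\end{theo}

\begin{theo}[\cite{DST}]\label{th:DR}
The connected Ricci soliton subgroups of codimension one in a Damek-Ricci space $AN$ are $N$ and, when $AN$ is $\C\mathsf{H}^2$, the Lohnherr hypersurfaces.
\end{theo}

The proofs in~\cite{DST} go through the Gauss equation. For symmetric spaces, this requires computing the shape and Jacobi operators of $S$ along strings of roots, by means of the Levi-Civita connection and the Cartan involution. The rank one case is then deduced from the analysis of Clifford modules made for Theorem~\ref{th:Heisenberg}. None of these computations is needed for our proof of Theorem~\ref{th:symmetric}.

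We start instead from a formula for the Ricci operator of $S$ that only involves brackets (Lemma~\ref{lemma:Ricci}). If $S$ does not contain $N$, the formula exhibits at once an eigenvalue $k+\delta$, where $k$ is the Einstein constant of $M$ and $\delta>0$. If the rank is at least two, it also exhibits the eigenvalue $k$. A one-line trace argument shows that both would have to equal the soliton constant, and this settles the higher rank case. In rank one, the soliton derivation turns out to be non-negative on a hyperplane of $\g{v}$ and negative on $\g{z}$. This hyperplane is then abelian, which only happens in $\C\mathsf{H}^2$.

Several ingredients have precedents. Comparing the algebraic expressions for the Ricci curvatures of an algebra and a subalgebra is the method of~\cite{Tamaru}, recently extended by Kerr and Payne~\cite{KP}. When the subalgebra is an ideal, Lemma~\ref{lemma:Ricci} is the familiar formula for one-dimensional extensions. The trace argument is an elementary form of the fact, exploited by Lauret~\cite[Section~4]{Lauret}, that the soliton derivation vanishes on the orthogonal complement of the nilradical. Lauret's theory was applied to subgroups of complex hyperbolic spaces in~\cite{CS}. The vector $U$ below and the two eigenvalues also appear in~\cite[\S5.2]{DST}, where they are steps in a longer computation.

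All of these ingredients are proved here. Apart from textbook facts, we only quote the equivalence between Ricci solitons and algebraic Ricci solitons on completely solvable groups, which is also the starting point of~\cite{DST}.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the formula for the Ricci operator. Theorems~\ref{th:DR} and~\ref{th:symmetric} are proved in Section~\ref{sec:solv}. Section~\ref{sec:nil}, on which they do not depend, is devoted to Theorem~\ref{th:Heisenberg}.

\section{Preliminaries}\label{sec:prelim}

We write $\ominus$ for orthogonal complement, $E^*$ for the adjoint of an endomorphism $E$, and $\sym E=\frac12(E+E^*)$.

All ambient groups in this paper are simply connected and completely solvable, and hence so are their connected Lie subgroups. A left-invariant metric on such a group $S$ is a Ricci soliton if and only if
\[
D=\Ric-c\id\quad\text{is a derivation of $\g{s}$ for some $c\in\R$;}
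\]
see~\cite[Section~2]{Lauret} and~\cite[Section~5]{Jab:crelle}. We use this criterion without further mention.

Let $\g{l}$ be a Lie algebra with an inner product and an orthonormal basis $\{e_i\}$. Define $\mathcal{H}_{\g{l}}\in\g{l}$ by $\langle\mathcal{H}_{\g{l}},Y\rangle=\tr\ad Y$. By~\cite[7.38]{Besse}, the Ricci operator of the associated left-invariant metric satisfies
\begin{equation}\label{eq:Besse}
\langle\Ric^{\g{l}}Y,Y\rangle=-\frac12\sum_i|[Y,e_i]|^2-\frac12\tr(\ad Y)^2+\frac14\sum_{i,j}\langle[e_i,e_j],Y\rangle^2-\langle[\mathcal{H}_{\g{l}},Y],Y\rangle.
\end{equation}

\begin{lemma}\label{lemma:Ricci}
Let $\xi\in\g{l}$ be a unit vector such that $\g{s}=\g{l}\ominus\R\xi$ is a subalgebra. Define $P\in\mathrm{End}(\g{s})$ and $F\in\g{s}$ by
\[
[\xi,Y]=PY-\langle F,Y\rangle\xi,\qquad Y\in\g{s}.
\]
If $\top$ denotes orthogonal projection onto $\g{s}$, then the Ricci operator of $\g{s}$ is
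\begin{equation}\label{eq:Ricci}
\Ric=(\Ric^{\g{l}}|_{\g{s}})^\top+\tfrac12[P^*,P]+\sym\bigl((\tr P)P+\ad_{\g{s}}F\bigr)+\langle F,\cdot\,\rangle F.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\in\g{s}$ and $f=\langle F,Y\rangle$. The map $\ad Y$ preserves $\g{s}$ and acts on $\g{l}/\g{s}$ as multiplication by $f$. Since also $\tr\ad\xi=\tr P$, we have $\mathcal{H}_{\g{l}}-\mathcal{H}_{\g{s}}=F+(\tr P)\xi$. Complete an orthonormal basis of $\g{s}$ with $\xi$, and subtract~\eqref{eq:Besse} for $\g{l}$ from~\eqref{eq:Besse} for $\g{s}$. The four terms contribute, in order,
\[
\tfrac12(|PY|^2+f^2),\qquad \tfrac12f^2,\qquad -\tfrac12|P^*Y|^2,\qquad \langle[F,Y]+(\tr P)PY,Y\rangle.
\]
Thus both sides of~\eqref{eq:Ricci}, which are self-adjoint, have the same quadratic form.
\end{proof}

\section{Solvsoliton hypersurfaces of symmetric and Damek-Ricci spaces}\label{sec:solv}

We treat the two families together. In \S\ref{subsec:ambient} we collect the standard facts that we need about them, and in \S\ref{subsec:proof} we prove Theorems~\ref{th:DR} and~\ref{th:symmetric}.

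\subsection{The ambient spaces}\label{subsec:ambient}\hfill

A \emph{generalized Heisenberg algebra} is an orthogonal sum $\g{n}=\g{v}\oplus\g{z}$ of non-zero subspaces, with $[\g{v},\g{v}]\subset\g{z}$ and $[\g{n},\g{z}]=0$, such that the skew-adjoint maps $J_Z$ of $\g{v}$ defined by $\langle J_ZV,W\rangle=\langle[V,W],Z\rangle$ satisfy $J_Z^2=-|Z|^2\id$ for all $Z\in\g{z}$. In particular $[\g{v},\g{v}]=\g{z}$.

Given a unit vector $X\in\g{v}$, put $\g{w}=\g{v}\ominus\R X$ and $T=\ad X|_{\g{w}\oplus\g{z}}$. The adjoint $T^*$ vanishes on $\g{w}$ and embeds $\g{z}$ isometrically into $\g{w}$, by $T^*Z=J_ZX$. Hence, with $\g{w}_1=T^*\g{z}$ and $\g{w}_0=\g{w}\ominus\g{w}_1$,
\begin{equation}\label{eq:T}
[T^*,T]|_{\g{w}_0}=0,\qquad [T^*,T]|_{\g{w}_1}=\id,\qquad [T^*,T]|_{\g{z}}=-\id.
\end{equation}

The associated \emph{Damek-Ricci space} is the simply connected group $AN$ with metric Lie algebra $\g{a}\oplus\g{n}$, where $\g{a}$ is spanned by a unit vector $B\perp\g{n}$, and $\ad B$ is $\frac12\id$ on $\g{v}$ and $\id$ on $\g{z}$. It is an Einstein manifold. The Iwasawa group of a non-compact rank one symmetric space, other than a real hyperbolic space, is a Damek-Ricci space up to scaling, and $\C\mathsf{H}^2$ is the case $(m,n)=(1,2)$; see~\cite[Chapter~4]{BTV}.

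Now let $AN$ be a Damek-Ricci space or the Iwasawa group of an irreducible symmetric space of non-compact type. In both cases $\Ric^{AN}=k\id$ for some constant $k$, and the Lie algebra is the orthogonal sum of an abelian subalgebra $\g{a}$ and a nilpotent ideal $\g{n}$. Moreover, $\g{n}$ is the orthogonal sum of the root spaces
\[
\g{g}_\lambda=\{Y\in\g{n}:[H,Y]=\lambda(H)Y\text{ for all }H\in\g{a}\},\qquad\lambda\in\Sigma^+\subset\g{a}^*\setminus\{0\}.
\]
For a symmetric space, $\Sigma^+$ is the set of positive roots of an irreducible root system in $\g{a}^*$, and the multiplicities $\dim\g{g}_\lambda$ are invariant under the Weyl group~\cite[Chapter~VI]{Knapp}. Let $H_\alpha\in\g{a}$ be the vector dual to $\alpha$. Every $\alpha\in\Sigma^+$ has the following two properties:
\begin{enumerate}[\rm(a)]
\item $\tr\ad H_\alpha>0$;
\item $\Sigma^+\setminus\{\alpha\}$ spans $\g{a}^*$, unless $AN$ is a real hyperbolic space.
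\end{enumerate}
Both are clear if $\dim\g{a}=1$, so consider a symmetric space of higher rank. As $\tr\ad H_\alpha=\sum_\lambda(\dim\g{g}_\lambda)\langle\lambda,\alpha\rangle$ is linear in $\alpha$, it suffices to check~(a) for simple $\alpha$. The reflection $s_\alpha$ then permutes the positive roots not proportional to $\alpha$, so their contributions cancel. For~(b), irreducibility provides a root $\beta$ that is neither proportional nor orthogonal to $\alpha$, and $\alpha$ lies in the span of $\beta$ and $s_\alpha\beta$.

\subsection{Proof of the classification results}\label{subsec:proof}\hfill

Let $S\subset AN$ be a connected Lie subgroup with Lie algebra $\g{s}=(\g{a}\oplus\g{n})\ominus\R\xi$, where $|\xi|=1$. We first recover the examples of~\cite[Proposition~5.2]{CHKTT}.

\begin{proposition}\label{prop:containsN}
If $\g{n}\subset\g{s}$, then $S$ is a Ricci soliton.
\end{proposition}

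\begin{proof}
Here $\xi\in\g{a}$, so $F=0$ and $P=\ad\xi|_{\g{s}}$ is a self-adjoint derivation of $\g{s}$. By~\eqref{eq:Ricci}, $\Ric=k\id+(\tr P)P$.
\end{proof}

Assume now that $\g{n}\not\subset\g{s}$. Put $\g{m}=\g{s}\cap\g{n}$, and let $X$ be a unit vector in the line $\g{n}\ominus\g{m}$. The next lemma is due to Berndt and Tamaru~\cite[Lemma~5.3]{BT} in the symmetric case.

\begin{lemma}\label{lemma:normal}
The subspace $\g{m}$ is an ideal of $\g{a}\oplus\g{n}$ containing $[\g{n},\g{n}]$, and $X\in\g{g}_\alpha$ for some $\alpha\in\Sigma^+$. With $H=H_\alpha/|\alpha|$, we have $\xi=aH+bX$, where $a^2+b^2=1$ and $b\neq0$.
\end{lemma}

\begin{proof}
A codimension one subalgebra of a nilpotent Lie algebra is an ideal, and so contains the derived algebra. Thus $\g{m}$ is normalized by $\g{n}$ as well as by $\g{s}$, and hence by $\g{s}+\g{n}=\g{a}\oplus\g{n}$. Since $\ad\g{a}$ consists of self-adjoint maps, it preserves $\R X$, that is, $X$ lies in some $\g{g}_\alpha$.

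As $X\notin\g{s}$, given $H'\in\ker\alpha$ there are $r,r'\in\R$ such that $H+rX$ and $H'+r'X$ lie in $\g{s}$. Their bracket $r'|\alpha|X$ lies in $\g{s}$ too, so $r'=0$. Therefore $\xi$ is orthogonal to $\ker\alpha\oplus\g{m}$, but not to $X$.
\end{proof}

Put $U=bH-aX$ and $\tau=\tr\ad H$, so that $\tau>0$ by~(a). We have the orthogonal decomposition
\[
\g{s}=\ker\alpha\oplus\R U\oplus\g{m}.
\]
The first summand commutes with $\xi$ and $U$, and $[\xi,U]=-|\alpha|X=|\alpha|(aU-b\xi)$. Hence the data of Lemma~\ref{lemma:Ricci} are
\begin{equation}\label{eq:data}
P|_{\ker\alpha}=0,\qquad PU=a|\alpha|U,\qquad P|_{\g{m}}=\ad\xi|_{\g{m}},\qquad \tr P=a\tau,\qquad F=b|\alpha|U.
\end{equation}
Both $P$ and $\ad F$ preserve the three summands, and $\ad F$ vanishes on the first two. So~\eqref{eq:Ricci} gives
\begin{equation}\label{eq:two}
\Ric|_{\ker\alpha}=k\id,\qquad \Ric U=(k+\delta)U,\qquad\text{where }\ \delta=a^2\tau|\alpha|+b^2|\alpha|^2>0.
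\end{equation}

\begin{proposition}\label{prop:rank}
Suppose that $\g{n}\not\subset\g{s}$ and that $AN$ is not a real hyperbolic space. If $D=\Ric-c\id$ is a derivation of $\g{s}$, then $c=k+\delta$ and $\dim\g{a}=1$.
\end{proposition}

\begin{proof}
Let $Y$ be $U$ or a non-zero vector of $\ker\alpha$, and write $Y=H'+rX$ with $0\neq H'\in\g{a}$. Since $\ad X$ maps $\g{g}_\lambda$ into $\g{g}_{\lambda+\alpha}$, we have $\tr(\ad_{\g{s}}Y)^2=\tr(\ad H'|_{\g{m}})^2$, which is positive by~(b). By~\eqref{eq:two}, $DY=\mu Y$ for some $\mu\in\R$. As $D$ is a derivation, $[D,\ad_{\g{s}}Y]=\mu\ad_{\g{s}}Y$, whence
\[
\mu\tr(\ad_{\g{s}}Y)^2=\tr\bigl([D,\ad_{\g{s}}Y]\ad_{\g{s}}Y\bigr)=0.
\]
Thus $\mu=0$. For $Y=U$ this says that $c=k+\delta$. A non-zero $Y\in\ker\alpha$ would give $c=k$, so $\ker\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:DR}]
By Proposition~\ref{prop:containsN}, $N$ is a Ricci soliton, so assume $\g{n}\not\subset\g{s}$. By Proposition~\ref{prop:rank}, we must decide when $D=\Ric-(k+\delta)\id$ is a derivation. Note that $DU=0$.

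Since $X\perp[\g{n},\g{n}]=\g{z}$, we have $X\in\g{v}$, $H=B$, $|\alpha|=\frac12$ and $\g{m}=\g{w}\oplus\g{z}$. Put $L=\ad B|_{\g{m}}$, so that $[L,T]=\frac12T$ and $[T^*,L]=\frac12T^*$. On $\g{m}$, formula~\eqref{eq:data} gives $P=aL+bT$ and $\ad F=\frac b2(bL-aT)$. Therefore, on $\g{m}$,
\begin{align*}
\tfrac12[P^*,P]&=\tfrac{b^2}{2}[T^*,T]+\tfrac{ab}{4}(T+T^*),\\
\sym(a\tau P+\ad F)&=2\delta L+\bigl(\tfrac{ab\tau}{2}-\tfrac{ab}{4}\bigr)(T+T^*),
\end{align*}
and~\eqref{eq:Ricci} yields
\begin{equation}\label{eq:D}
D|_{\g{m}}=\delta(2L-\id)+\tfrac{b^2}{2}[T^*,T]+\tfrac{ab\tau}{2}(T+T^*).
\end{equation}

Suppose that $D$ is a derivation. Then it commutes with $\ad U$, so it preserves the $b$-eigenspace of $\ad U|_{\g{m}}=bL-aT$, which is $\g{z}$. By~\eqref{eq:T} and~\eqref{eq:D}, the $\g{w}$-component of $DZ$ is $\frac{ab\tau}{2}J_ZX$ for $Z\in\g{z}$. Hence $a=0$. Now $b^2=1$ and $\delta=\frac14$, so
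\begin{equation}\label{eq:signs}
D|_{\g{w}_0}=0,\qquad D|_{\g{w}_1}=\tfrac12\id,\qquad D|_{\g{z}}=-\tfrac14\id.
\end{equation}
Eigenvalues of a derivation add under brackets, and $[\g{w},\g{w}]\subset\g{z}$. The signs in~\eqref{eq:signs} thus force $[\g{w},\g{w}]=0$. This means that the invertible maps $J_Z$, $Z\neq0$, send $\g{w}$ into $\R X$. So $1\leq m=\dim\g{w}_1\leq\dim\g{w}\leq1$, and $(m,n)=(1,2)$. As $\xi=\pm X$, the subgroup $S$ is a Lohnherr hypersurface of $\C\mathsf{H}^2$.

Conversely, for such a hypersurface $a=0$ and $\g{m}$ is abelian. The map $D$ annihilates $U=\pm B$ and, by~\eqref{eq:signs}, commutes with $\ad B$. Hence it is a derivation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symmetric}]
If $N\subset S$, then $S$ is a Ricci soliton by Proposition~\ref{prop:containsN}. Assume $N\not\subset S$. If $M$ has rank at least two, then $S$ is not a Ricci soliton, by Proposition~\ref{prop:rank}. If $AN$ is homothetic to a Damek-Ricci space, then Theorem~\ref{th:DR} shows that $S$ is a Ricci soliton exactly in case~(ii). In the remaining case $M$ is a real hyperbolic space, and $\g{n}=\g{g}_\alpha$ is abelian. Then $\g{s}=\R U\oplus\g{m}$, with $\g{m}$ abelian and $\ad U|_{\g{m}}=b|\alpha|\id$. So $S$ is a line or a real hyperbolic space, and in particular it is Einstein.
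\end{proof}

\section{Nilsoliton hypersurfaces of generalized Heisenberg groups}\label{sec:nil}

In this section, Lemma~\ref{lemma:Ricci} and a count of norms of brackets lead to Theorem~\ref{th:Heisenberg}.

\subsection{Clifford modules}\label{subsec:Clifford}\hfill

We refer to~\cite[Chapter~3]{BTV} and~\cite[\S I.5]{LM} for the following facts. The Ricci operator of a generalized Heisenberg algebra is $-\frac m2\id$ on $\g{v}$ and $\frac n4\id$ on $\g{z}$. The maps $J_1,\dots,J_m$ associated with an orthonormal basis of $\g{z}$ anticommute, and make $\g{v}$ a Clifford module. For $m=1,\dots,8$, the irreducible modules have dimensions $2,4,4,8,8,8,8,16$, and the dimension is multiplied by $16$ when $m$ increases by $8$. Consequently, $n=m+1$ occurs only for $m\in\{1,3,7\}$, and $n=2m$ only for $m\in\{1,2,4,8\}$. In all these cases $\g{v}$ is irreducible.

If $n=2m$ and $m\in\{4,8\}$, then $\omega=J_1\cdots J_m$ is an orthogonal involution anticommuting with each $J_i$. Its eigenspaces $\Delta_\pm$ are the two half-spin submodules, each of dimension $m$.

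\subsection{Proof of the classification result}\hfill

\begin{proof}[Proof of Theorem~\ref{th:Heisenberg}]
The subalgebra $\g{s}=\g{n}\ominus\R\xi$ contains $[\g{n},\g{n}]=\g{z}$, so $\xi\in\g{v}$. We use the notation of \S\ref{subsec:ambient} with $X=\xi$. Then $F=0$, $P=T$ and $\tr P=0$. By~\eqref{eq:Ricci} and~\eqref{eq:T}, $\Ric$ is $\frac{i-m}{2}\id$ on $\g{w}_i$ and $\frac{n-2}{4}\id$ on $\g{z}$. Hence $\Ric-c\id$ is a derivation if and only if $c=\frac{i+j}{2}-m-\frac{n-2}{4}$ whenever $[\g{w}_i,\g{w}_j]\neq0$. Put
\[
x_{ij}=\sum|[e,e']|^2,
\]
where $e$ and $e'$ run through orthonormal bases of $\g{w}_i$ and $\g{w}_j$, respectively. We conclude, as in~\cite[Proposition~3.1]{DST}, that $S$ is a Ricci soliton if and only if at least two of $x_{00}$, $x_{01}$, $x_{11}$ vanish.

For a unit vector $e\in\g{v}$, the sum of $|[e,e']|^2$ over an orthonormal basis $\{e'\}$ of $\g{v}$ is $\sum_i|J_ie|^2=m$. The term $|[e,\xi]|^2$ equals $1$ if $e\in\g{w}_1$ and $0$ if $e\in\g{w}_0$. Therefore
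\[
x_{11}+x_{01}=m(m-1),\qquad x_{00}+x_{01}=m(n-m-1).
\]
So $S$ is a Ricci soliton if and only if $m=1$, or $n=m+1$, or both $n=2m$ and $x_{11}=0$. The first two alternatives give items~(i) and~(iii). It remains to decide when $\g{w}_1$ is abelian, for $n=2m$ and $m\in\{2,4,8\}$.

We have $\langle J_iJ_j\xi,J_l\xi\rangle=0$ whenever two of the indices coincide. So $\g{w}_1$ is always abelian if $m=2$, which gives~(ii). Let $m\in\{4,8\}$. If $\xi\in\Delta_\pm$, then $\g{w}_1=\Delta_\mp$ is orthogonal to each $J_i\g{w}_1$, and hence is abelian. Conversely, if $\g{w}_1$ is abelian, then by dimensions each $J_i$ interchanges $\g{w}_1$ and $\g{v}\ominus\g{w}_1$. The involution $\sigma$ that equals $-\id$ on the former and $\id$ on the latter then anticommutes with each $J_i$, and so commutes with $\omega$. Thus $\sigma\omega$ is an involution commuting with each $J_i$, and $\sigma=\pm\omega$ by irreducibility. Since $\sigma\xi=\xi$, the vector $\xi$ lies in $\Delta_+$ or $\Delta_-$. This gives~(iv).
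\end{proof}

\end{document}
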